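\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\SU}{\mathcal{U}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}

\title[Small positive loops and rational Lagrangians]{Small positive loops of contactomorphisms and rational Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Casals, Presas and Sandon that a positive loop of contactomorphisms of a closed overtwisted 3--manifold cannot have a $\mathcal{C}^0$--small Hamiltonian. The proof applies to every closed cooriented contact manifold.
\end{abstract}

\maketitle

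\section{Introduction}\label{sec:intro}

A loop of contactomorphisms is \textit{positive} if its contact Hamiltonian is a positive function. Eliashberg and Polterovich \cite{EP} showed that contractible positive loops are exactly what prevents positivity from defining a partial order on the universal cover of the contactomorphism group. Many contact manifolds do carry positive loops, and one may then ask how small these can be. In 2014 Casals, Presas and Sandon \cite{CPS} found a lower bound on closed overtwisted 3--manifolds, and suggested that there might be one on tight manifolds as well. The purpose of this note is to give a simpler proof of their theorem. It uses neither an overtwisted disc nor the dimension, so we state the result without these hypotheses.

\begin{theorem}\label{thm:main}
For every closed contact manifold $(M,\xi=\ker\alpha)$ there is a constant $C(\alpha)>0$ with the following property. If $H:M\times\S^1\longrightarrow\R^+$ is the contact Hamiltonian of a positive loop of contactomorphisms $\{\phi_\theta\}$, then
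$$\|H\|_{\mathcal{C}^0}\geq C(\alpha)\,.$$
\end{theorem}

Here $\S^1=\R/\Z$, and the loop is not assumed to be contractible.

The proof in \cite{CPS} uses a small loop to turn an overtwisted disc into a plastikstufe inside an exactly fillable 5--manifold, which contradicts a theorem of Niederkr\"uger \cite{Ni}. That 5--manifold must contain $M$ with trivial normal bundle, and its construction takes Lutz twists, contact surgery and Eliashberg's classification of overtwisted structures. Hern\'andez--Corbato, Mart\'in--Merch\'an and Presas \cite{HMP} extended the theorem to overtwisted manifolds of any dimension by proving that the product of $M$ with a small disc is tight (see also Gironella \cite{Gi} in dimension 3). They embed $M$ in higher codimension, using Eliashberg's existence theorem for Stein structures and Gromov's $h$--principle for contact embeddings. Albers, Fuchs and Merry \cite{AFM} treated hypertight and Liouville fillable manifolds by means of the Rabinowitz action functional. They also report a result announced by Sandon for contractible loops on any closed contact manifold. We do not know of an earlier proof of Theorem \ref{thm:main} in the generality stated.

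Beyond textbook facts, our argument needs one result: Chekanov's bound \cite{Ch} on the displacement energy of a Lagrangian submanifold, which takes the place of Niederkr\"uger's theorem. No surgery, classification theorem or $h$--principle is involved.

As in \cite{CPS}, a change of the time parameter gives an integral version of the bound.

\begin{corollary}\label{cor:integral}
In the situation of Theorem \ref{thm:main} one has $\int_0^1\|H_\theta\|_{\mathcal{C}^0}\,d\theta\geq C(\alpha)$.
\end{corollary}

Indeed, otherwise there is a smooth function $h:\S^1\longrightarrow\R^+$ with $h(\theta)\geq\|H_\theta\|_{\mathcal{C}^0}$ and $I=\int_0^1h<C(\alpha)$. Put $\beta(\theta)=I^{-1}\int_0^\theta h$. The positive loop defined by $\psi_{\beta(\theta)}=\phi_\theta$ has Hamiltonian $IH_\theta/h(\theta)\leq I$ at time $\beta(\theta)$, and Theorem \ref{thm:main} forbids this.

The idea of the proof is that a closed Lagrangian whose periods are multiples of $a$ does not fit in an open symplectic cylinder of area $a$. We start with a small Lagrangian torus in the symplectization of $M$, with periods in $a\Z$, and use the loop twice. Suspending along the inverse loop produces a torus that does fit in such a cylinder. This is not yet a contradiction, because the symplectization has a concave end. Suspending again, along the loop itself, carries the torus into a Liouville manifold without creating new periods.

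Several ingredients are borrowed. The obstruction goes back to Sikorav \cite{Si}, and its combination with Lagrangian suspension to Polterovich \cite{Po}. Inverting a flow so that its Hamiltonian is evaluated on a fixed set is a trick of Usher \cite{Us}. Shelukhin \cite{Sh} recently combined this trick with a positive loop, a rational Lagrangian and Chekanov's bound to find Reeb chords. His argument applies when that bound holds in the symplectization, which can fail for overtwisted manifolds. Our second suspension is a variant of the parallel transport construction of \cite{CPS}, whose iteration is proposed in a remark in \cite{HMP}, and the smooth manifold underlying our Liouville manifold is the one used in \cite{HMP}. What we add is the double suspension \eqref{eq:F}, and the observation that an explicit Liouville form makes the $h$--principles unnecessary.

Section \ref{sec:prelim} states Chekanov's theorem and Section \ref{sec:suspension} constructs the suspension. Section \ref{sec:proof} deduces Theorem \ref{thm:main} from these and from an embedding statement, whose proof occupies Section \ref{sec:embedding}.

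\section{Preliminaries on rational Lagrangians}\label{sec:prelim}

On each $\C^k$ we use the form $\lambda_0=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$, and we write $D(a)=\{w\in\C:\pi|w|^2<a\}$ for the open disc of area $a$. By a \textit{Liouville manifold} we mean the completion of a compact Liouville domain. If $(W,\lambda_W)$ is a Liouville manifold then so is $(W\times\C,\lambda_W+\lambda_0)$.

\begin{definition}
Let $a>0$. A closed embedded Lagrangian $\Lambda$ in an exact symplectic manifold $(V,d\lambda_V)$ is \emph{$a$--rational} if $\int_\gamma\lambda_V\in a\Z$ for every loop $\gamma$ in $\Lambda$.
\end{definition}

\begin{theorem}[\cite{Ch}]\label{thm:chekanov}
Let $\Lambda$ be an $a$--rational Lagrangian in a Liouville manifold $V$. If the time--1 map of a compactly supported Hamiltonian $G:V\times[0,1]\longrightarrow\R$ displaces $\Lambda$ from itself, then the energy $\int_0^1(\max G_t-\min G_t)\,dt$ is at least $a$.
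\end{theorem}

Chekanov's theorem is stated for any closed Lagrangian in a geometrically bounded symplectic manifold, and the lower bound is the least area of a non--constant holomorphic sphere or holomorphic disc with boundary on $\Lambda$ (infinite if there are none). The version above is a special case: Liouville manifolds are geometrically bounded, and by Stokes' theorem all these areas lie in $a\Z$. We use it through the following consequence, which for $W=\C^m$ is due to Sikorav \cite{Si}.

\begin{corollary}\label{cor:cylinder}
If $W$ is a Liouville manifold, then no $a$--rational Lagrangian of $W\times\C$ is contained in $W\times D(a)$.
\end{corollary}

\begin{proof}
Such a Lagrangian $\Lambda$ projects into a closed disc of area less than $a$. The displacement energy of a disc in $\C$ is its area, so some compactly supported Hamiltonian $G$ on $\C$ displaces this disc with energy less than $a$. Let $\chi:W\longrightarrow[0,1]$ have compact support and equal $1$ near the projection of $\Lambda$ to $W$. Then $\chi G$ has the same energy as $G$ and displaces $\Lambda$, contrary to Theorem \ref{thm:chekanov}.
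\end{proof}

\section{Positive loops and Lagrangian suspensions}\label{sec:suspension}

Let $SM=M\times\R^+$ be the symplectization of $M$, with points $(x,s)$ and Liouville form $\lambda=s\alpha$. Let $\{\phi_\theta\}$ be a loop of contactomorphisms based at the identity. Its Hamiltonian is given by $H_\theta\circ\phi_\theta=\alpha(\partial_\theta\phi_\theta)$. Write $\phi_\theta^*\alpha=e^{g_\theta}\alpha$ and set
$$\Phi_\theta(x,s)=\big(\phi_\theta(x),e^{-g_\theta(x)}s\big),\qquad K_\theta(x,s)=sH_\theta(x).$$
The $\Phi_\theta$ form a loop of diffeomorphisms of $SM$. The map $\Phi:SM\times\S^1\longrightarrow SM$, $\Phi(u,\theta)=\Phi_\theta(u)$, satisfies
\begin{equation}\label{eq:lift}
\Phi^*\lambda=e^{-g_\theta}s\,\big(e^{g_\theta}\alpha+(H_\theta\circ\phi_\theta)\,d\theta\big)=\lambda+(K_\theta\circ\Phi_\theta)\,d\theta .
\end{equation}
We also use the clockwise polar coordinates $c:\R^+\times\S^1\longrightarrow\C\setminus\{0\}$, for which
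\begin{equation}\label{eq:polar}
c(\rho,\theta)=\sqrt{\rho/\pi}\;e^{-2\pi i\theta},\qquad \pi|c|^2=\rho,\qquad c^*\lambda_0=-\rho\,d\theta .
\end{equation}
Finally, for an integer $k\geq1$ and a real number $\delta>0$, consider
$$\SU(k,\delta)=\big\{(x,s,w)\in SM\times\C^k:\ \pi|w|^2<\delta s\big\},\qquad\lambda_\SU=\lambda+\lambda_0 .$$

\begin{proposition}\label{prop:suspension}
Let $L\subset SM$ be an $a$--rational Lagrangian contained in $\{s<1\}$. Suppose that the Hamiltonian of the loop $\{\phi_\theta\}$ satisfies $0<H<\min\{a,\delta/k\}$. Then $\big(\SU(k,\delta)\times D(a),\lambda_\SU+\lambda_0\big)$ contains an $a$--rational Lagrangian.
\end{proposition}

\begin{proof}
For $y\in L$ and $(\theta_1,\dots,\theta_k,t)\in\T^{k+1}=(\S^1)^{k+1}$ put
$$\tau=\theta_1+\dots+\theta_k,\qquad z=\Phi_\tau\big(\Phi_t^{-1}(y)\big),$$
and define $F:L\times\T^{k+1}\longrightarrow SM\times\C^k\times\C$ by
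\begin{equation}\label{eq:F}
F=\Big(z,\ c\big(K_\tau(z),\theta_1\big),\dots,c\big(K_\tau(z),\theta_k\big),\ c\big(a-K_t(y),t\big)\Big).
\end{equation}

\textit{The image lies in $\SU(k,\delta)\times D(a)$.} If $z=(x,s)$ then $K_\tau(z)=sH_\tau(x)>0$, and the $\C^k$--component $w$ of $F$ satisfies $\pi|w|^2=ksH_\tau(x)<\delta s$. Since $L\subset\{s<1\}$ we also have $0<K_t(y)<a$, so the last component is defined, smooth, and lies in $D(a)$.

\textit{The map $F$ is an embedding.} Its $k+1$ complex components do not vanish. Their arguments recover $\theta_1,\dots,\theta_k,t$ as smooth functions of the image point, and then $y=\Phi_t(\Phi_\tau^{-1}(z))$ is recovered smoothly as well.

\textit{The image is an $a$--rational Lagrangian.} Regard $y$, $z$ and $u=\Phi_t^{-1}(y)$ as maps from $L\times\T^{k+1}$ to $SM$. Since $y=\Phi(u,t)$ and $z=\Phi(u,\tau)$, equation \eqref{eq:lift} gives
$$y^*\lambda=u^*\lambda+K_t(y)\,dt,\qquad z^*\lambda=u^*\lambda+K_\tau(z)\,d\tau .$$
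Together with \eqref{eq:polar} this yields
\begin{align*}
F^*(\lambda_\SU+\lambda_0)&=z^*\lambda-K_\tau(z)\,(d\theta_1+\dots+d\theta_k)-\big(a-K_t(y)\big)\,dt\\
&=u^*\lambda+K_t(y)\,dt-a\,dt\\
&=\lambda|_L-a\,dt .
\end{align*}
This form is closed and its periods lie in $a\Z$. The domain of $F$ is closed and has half the dimension of the target, so the claim follows.
\end{proof}

Note that all $k$ circles in $\C^k$ drive the loop through the single parameter $\tau$. This is why their radii are controlled by $H$ alone, with no need to estimate the conformal factors $e^{g_\theta}$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The remaining ingredient does not involve the loop. It is proved in the next section.

\begin{proposition}\label{prop:embedding}
For every closed contact manifold $(M,\ker\alpha)$ there are $k\geq1$, $\delta>0$, a Liouville manifold $(W,\lambda_W)$ and a codimension--0 embedding $j:\SU(k,\delta)\longrightarrow W$ with $j^*\lambda_W=\lambda_\SU$.
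\end{proposition}

Fix such $k$, $\delta$, $W$ and $j$. Choose a Darboux ball in $\{s<1\}\subset SM$. For some $a>0$ it contains a Lagrangian torus $L$ which is a product of circles, each enclosing area $a$. On the ball $\lambda$ differs from $\lambda_0$ by an exact form, so $L$ is $a$--rational. All these choices depend only on $(M,\alpha)$, and we set
$$C(\alpha)=\min\{a,\delta/k\}.$$

Suppose that a positive loop had $\|H\|_{\mathcal{C}^0}<C(\alpha)$. Proposition \ref{prop:suspension} would give an $a$--rational Lagrangian in $\SU(k,\delta)\times D(a)$, and $j\times\mathrm{id}$ would map it to an $a$--rational Lagrangian in $W\times D(a)$. This is impossible by Corollary \ref{cor:cylinder}. \qed

\section{An explicit embedding with trivial normal bundle}\label{sec:embedding}

We now prove Proposition \ref{prop:embedding}. Choose a Riemannian metric on $M$ with $|\alpha|=1$. As in \cite{NP,CPS}, the map $e(x)=(x,\alpha_x)$ embeds $M$ as a contact submanifold of the unit cotangent bundle $\S T^*M$, because $e^*(p\,dq)=\alpha$. Let $\nu$ be its symplectic normal bundle, equipped with a compatible complex structure. As $M$ is compact, $\nu$ is isomorphic to a complex subbundle of $M\times\C^k$ for some $k\geq1$. Let $E\subset M\times\C^k$ be the orthogonal complement of this subbundle, and define
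$$W=\big\{(q,p,w)\in T^*M\times\C^k:\ w\in E_q\big\},\qquad\lambda_W=(p\,dq+\lambda_0)|_W .$$
This is an instance of Sternberg's minimal coupling \cite{St}. We check directly the properties that we need.

\textit{The form $d\lambda_W$ is symplectic.} Let $(\dot q,\dot p,\dot w)$ be a vector in its kernel, written in local cotangent coordinates. Pairing it with the vectors $(0,\dot p',0)$, which are all tangent to $W$, gives $\dot q=0$. Hence $\dot w\in E_q$, so $(0,0,i\dot w)$ is tangent to $W$, and pairing with it gives $\dot w=0$. It follows that the covector $\dot p$ vanishes on the image of the tangent space of $W$ in $T_qM$. This image is all of $T_qM$, so $\dot p=0$.

\textit{The manifold $W$ is Liouville.} The dilations $m_\sigma(q,p,w)=(q,\sigma p,\sqrt\sigma\,w)$, $\sigma>0$, preserve $W$. Each orbit outside the zero section meets the closed hypersurface
$$X=\{|p|^2+|w|^2=1\}\subset W$$
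exactly once, transversely. Thus $(v,\sigma)\mapsto m_\sigma(v)$ identifies $X\times\R^+$ with the complement of the zero section, and it pulls $\lambda_W$ back to $\sigma\,\lambda_W|_X$. Therefore $\lambda_W|_X$ is a contact form and $W$ is the completion of the Liouville domain $\{|p|^2+|w|^2\leq1\}$.

\textit{The normal bundle of $M$ in $X$ is trivial.} Along $\S T^*M=X\cap\{w=0\}$, the contact hyperplane of $X$ is the $d\lambda_W$--orthogonal sum of the contact hyperplane of $\S T^*M$ and the fibre of $E$. So the symplectic normal bundle of $e(M)$ in $X$ is $\nu\oplus E$. It is trivial as a complex bundle, hence as a symplectic bundle.

A neighborhood of a closed contact submanifold is determined, up to contactomorphism, by its conformal symplectic normal bundle \cite[Theorem 2.5.15]{Ge}. Comparing $e(M)\subset X$ with $M\times\{0\}\subset(M\times\C^k,\alpha+\lambda_0)$, we obtain $\delta>0$ and a codimension--0 embedding
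$$\iota:M\times\{w\in\C^k:\pi|w|^2<\delta\}\longrightarrow X,\qquad\iota^*\lambda_W=f\cdot(\alpha+\lambda_0),$$
which extends $e$. The function $f$ does not vanish and equals $1$ on $M\times\{0\}$, so it is positive. Define the codimension--0 embedding $j:\SU(k,\delta)\longrightarrow W$ by
$$j(x,s,w)=m_\sigma\big(\iota(x,w/\sqrt s)\big),\qquad\sigma=\frac{s}{f(x,w/\sqrt s)}\,.$$
The map $(s,w)\mapsto w/\sqrt s$ pulls $\lambda_0$ back to $\lambda_0/s$, and so
$$j^*\lambda_W=s\,(\alpha+\lambda_0/s)=\lambda_\SU .$$
Proposition \ref{prop:embedding} is proved, and with it Theorem \ref{thm:main}. \qed

\begin{thebibliography}{HMP}

\bibitem[AFM]{AFM} P. Albers, U. Fuchs and W. J. Merry, \textit{Positive loops and $L^\infty$--contact systolic inequalities}, Selecta Math. (N.S.) 23 (2017), 2491--2521.

\bibitem[CPS]{CPS} R. Casals, F. Presas and S. Sandon, \textit{Small positive loops on overtwisted manifolds}, J. Symplectic Geom. 14 (2016), 1013--1031. arXiv:1403.0350.

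\bibitem[Ch]{Ch} Yu. V. Chekanov, \textit{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. 95 (1998), 213--226.

\bibitem[EP]{EP} Y. Eliashberg and L. Polterovich, \textit{Partially ordered groups and geometry of contact transformations}, Geom. Funct. Anal. 10 (2000), 1448--1476.

\bibitem[Ge]{Ge} H. Geiges, \textit{An Introduction to Contact Topology}, Cambridge Stud. Adv. Math. 109, Cambridge University Press, 2008.

\bibitem[Gi]{Gi} F. Gironella, \textit{On some examples and constructions of contact manifolds}, arXiv:1711.09800.

\bibitem[HMP]{HMP} L. Hern\'andez--Corbato, L. Mart\'in--Merch\'an and F. Presas, \textit{Tight neighborhoods of contact submanifolds}, arXiv:1802.07006.

\bibitem[Ni]{Ni} K. Niederkr\"uger, \textit{The plastikstufe -- a generalization of the overtwisted disk to higher dimensions}, Algebr. Geom. Topol. 6 (2006), 2473--2508.

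\bibitem[NP]{NP} K. Niederkr\"uger and F. Presas, \textit{Some remarks on the size of tubular neighborhoods in contact topology and fillability}, arXiv:0812.2108.

\bibitem[Po]{Po} L. Polterovich, \textit{Symplectic displacement energy for Lagrangian submanifolds}, Ergodic Theory Dynam. Systems 13 (1993), 357--367.

\bibitem[Sh]{Sh} E. Shelukhin, \textit{On orderability and the chord conjecture}, arXiv:2608.10493.

\bibitem[Si]{Si} J.--C. Sikorav, \textit{Quelques propri\'et\'es des plongements lagrangiens}, M\'em. Soc. Math. France 46 (1991), 151--167.

\bibitem[St]{St} S. Sternberg, \textit{Minimal coupling and the symplectic mechanics of a classical particle in the presence of a Yang--Mills field}, Proc. Nat. Acad. Sci. U.S.A. 74 (1977), 5253--5254.

\bibitem[Us]{Us} M. Usher, \textit{Observations on the Hofer distance between closed subsets}, Math. Res. Lett. 22 (2015), 1805--1820.

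\end{thebibliography}

\end{document}
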